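\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}

\title[A short proof of the local escape rate formula]
{A short proof of the local escape rate formula for $\phi$-mixing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Haydn and Yang that the
local escape rate of a $\phi$-mixing measure is $1$ at a non-periodic point and
the extremal index $1-\vartheta$ at a periodic point. The proof treats both
kinds of points together. It needs neither a rate of mixing nor the restriction
$\vartheta<\frac12$, and it gives an explicit error bound for a single hole.
We also show that a separation property of the holes, which is implicit in the
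original argument, is necessary for the formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If orbits are discarded when they enter a hole $U$, then the surviving mass of
a well mixing system decays exponentially. The exponent is the escape rate.
Dividing it by the measure of the hole and letting the hole shrink to a point
gives the local escape rate at that point. This limit was computed by
Bunimovich and Yurchenko~\cite{BY} for the doubling map, and with transfer
operators in~\cite{KL,FP,BDT}. An approach through extreme value theory is
in~\cite{FFT15}.

Haydn and Yang~\cite[Theorem~1]{HY} found the local escape rate for
polynomially $\phi$-mixing measures. They first reduce the problem to the
probability of entering the hole within one block of time, by an induction over
fractional numbers of blocks. They estimate this probability by second moments
at non-periodic points, and by an inclusion-exclusion expansion over clusters
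of returns at periodic points. The expansion requires the extremal index to
exceed $\frac12$. The closest work to ours, and the simplest earlier treatment
that we know of, is that of Davis, Haydn and Yang~\cite{DHY}, who remove this
restriction and allow the holes to shrink to a null set. They keep the
reduction, and replace the expansion by a second subdivision into blocks
combined with results on cluster sizes from~\cite{HV}. Their lemmas are also
the basis of~\cite{Sh}.

In this paper we keep the two steps and shorten each of them. For the reduction
we bound the ratio of consecutive survival probabilities, which takes two
inclusions and a one-line induction. For the entry probability we use an exact
identity, followed by one application of mixing to all late returns at once.
Cluster sizes, moments and sub-blocks do not occur, and there are no exponents
to balance. The mixing coefficients are never summed, so their rate of decay is
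irrelevant. No outside result is used in the proof.

The individual devices are known. Blocks separated by gaps were used for entry
times in~\cite{GS,Ab}, and our inequality~\eqref{recursion} is a variant
of~\cite[Lemma~4]{HY}. The induction on ratios is of the kind that proves the
Lov\'asz local lemma~\cite{EL}. The identity~\eqref{lastvisit} is the classical
relation between entry and return times, see~\cite{HLV}. Abadi and
Vergne~\cite[Section~4]{AV} apply mixing to a union of shortened cylinders. The
set $U\setminus T^{-m}U$ at a point of period $m$ is the annulus of Freitas,
Freitas and Todd~\cite{FFT12}.

The results are stated in Section~\ref{s.results}, and Section~\ref{s.proof}
contains the whole proof of the formula. Section~\ref{s.necessity} shows that
the separation property implicit in~\cite{HY} cannot be omitted.
Section~\ref{s.examples} has three examples.

\section{Main results}\label{s.results}

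Let $T$ be a measure preserving map of a probability space $(\Omega,\mu)$ and
let $\cA$ be a finite or countable measurable partition. The elements of
$\cA^n=\bigvee_{j=0}^{n-1}T^{-j}\cA$ are the $n$-cylinders, and $A_n(x)$ is the
one containing $x$. The partition is taken to be generating, in the sense that
$\bigcap_nA_n(x)=\{x\}$ for all $x$.

\begin{definition}
Let $\phi(k)$ decrease to $0$. The measure $\mu$ is \emph{left $\phi$-mixing}
if
$$
|\mu(A\cap T^{-n-k}B)-\mu(A)\mu(B)|\le\phi(k)\mu(A)
$$
for all $n,k\ge1$, $A\in\sigma(\cA^n)$ and $B\in\sigma(\bigcup_j\cA^j)$. It is
\emph{right $\phi$-mixing} if the same holds with the bound $\phi(k)\mu(B)$.
\end{definition}

We speak of the left case and the right case, and call $k$ the gap. For a set
$U$ of positive measure let $\mu_U=\mu(\,\cdot\,\cap U)/\mu(U)$ and
$\tau_U(y)=\inf\{j\ge1:T^jy\in U\}$. The lower and upper \emph{escape rates}
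are
$$
\rho^-_U=\liminf_{t\to\infty}\frac{-\log\mu(\tau_U>t)}t,\qquad
\rho^+_U=\limsup_{t\to\infty}\frac{-\log\mu(\tau_U>t)}t .
$$
A statement about $\rho_U^\pm$ is meant for both signs, so we need not assume
that the two agree.

For $U\in\sigma(\cA^n)$ and $1\le j\le n$ let $U^j$ be the union of the
$j$-cylinders that meet $T^{n-j}U$ in the left case, and of those that meet $U$
in the right case. Thus $U^j$ retains the last, respectively the first, $j$
symbols of $U$. We have $U^n=U$ and
\begin{equation}\label{shorten}
T^{-j}U\subset T^{-n}U^j\quad\text{(left case)},\qquad
U\subset U^j\quad\text{(right case)}.
\end{equation}
Also $\mu(U^j)$ is non-increasing in $j$, since $U^{j+1}$ is contained in
$T^{-1}U^j$, respectively in $U^j$.

Fix $x\in\Omega$. We consider sets $U_n$ of positive measure with the following
properties:
\begin{enumerate}
\item $U_n\in\sigma(\cA^n)$;
\item $U_{n+1}\subset U_n$;
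\item $\bigcap_nU_n=\{x\}$;
\item there are $C>0$, $\gamma'>1$ and $K\in(0,1]$ such that
$\mu(U_n^j)\le Cj^{-\gamma'}$ whenever $1\le j\le Kn$;
\item if $x$ has minimal period $m$, then for each fixed $u\ge1$, as
$n\to\infty$,
$$
\mu(U_n\cap T^{-um}U_n)=(1+o(1))\,\mu(U_{n,u}),
\qquad\text{where } U_{n,u}=\bigcap_{i=0}^uT^{-im}U_n .
$$
\end{enumerate}
The adapted neighbourhood systems in both cases of~\cite[Theorem~1]{HY} have
these properties: our Properties~(4) and~(5) are special cases of those with
the same numbers there. Put $\vartheta(x)=0$ if $x$ is not periodic, and
$$
\vartheta(x)=\lim_{n\to\infty}\frac{\mu(U_n\cap T^{-m}U_n)}{\mu(U_n)}
$$
if $x$ has minimal period $m$ and the limit exists.

\begin{thm}\label{main}
Let $\mu$ be left or right $\phi$-mixing, let the sets $U_n$ have
Properties~(1)--(5), and suppose that $\vartheta(x)$ exists. Then
\begin{equation}\label{formula}
\lim_{n\to\infty}\frac{\rho^\pm_{U_n}}{\mu(U_n)}=1-\vartheta(x)
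\end{equation}
in each of the following settings:
\begin{enumerate}
\item[(a)] decreasing sequences of non-empty sets in $\bigcup_n\sigma(\cA^n)$
have non-empty intersection, as in a subshift over a finite alphabet;
\item[(b)] every cylinder $A_k(x)$ contains some $U_n$;
\item[(c)] $\Omega$ is a metric space, $\operatorname{diam}U_n\to0$, and $T$ is
continuous at each point of the orbit of $x$.
\end{enumerate}
In general, \eqref{formula} holds if and only if the sets have the separation
property
\begin{equation}\tag{S}\label{sep}
\mu(U_n\cap T^{-j}U_n)=o(\mu(U_n))\quad\text{for each $j\ge1$ with }T^jx\ne x .
\end{equation}
\end{thm}

\begin{remark}
Setting~(a) gives the theorem of Haydn and Yang. The intersection property is
not listed among their hypotheses, but it is used in the proof
of~\cite[Lemma~1]{HY}, and with no assumption of this kind the statement is
false (Section~\ref{s.doubling}). By its last assertion, Theorem~\ref{main}
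covers every system which meets the hypotheses listed in~\cite{HY} and for
which the conclusion is true.
\end{remark}

\begin{remark}
The further assumptions of~\cite[Theorem~1]{HY} are not needed. These are the
polynomial decay of $\phi$, the lower bounds on $\mu(U_n)$, the uniformity of
Property~(5) over a growing range of $u$, and $\vartheta(x)<\frac12$.
\end{remark}

We deduce Theorem~\ref{main} from an inequality for a single hole.

\begin{thm}\label{single}
Let $\mu$ be left or right $\phi$-mixing, let $U\in\sigma(\cA^n)$ have positive
measure, and suppose that $\delta=2n\mu(U)+\phi(n)$ is at most $\frac1{100}$.
Then for $1\le L\le n$,
$$
\left|\frac{\rho_U^\pm}{\mu(U)}-\mu_U(\tau_U>2L)\right|
\le11\sqrt\delta+\phi(L)+\sum_{i=L+1}^n\mu(U^i).
$$
\end{thm}

\begin{remark}
Neither Theorem~\ref{single} nor the equivalence of~\eqref{formula}
and~\eqref{sep} uses Properties~(2) and~(3) or that $\cA$ generates. Both
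therefore apply to two-sided cylinders of an invertible map: one replaces each
hole by a shifted copy that is a union of one-sided cylinders.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{s.proof}

In the two lemmas $\mu$ is left or right $\phi$-mixing, $U\in\sigma(\cA^n)$ has
positive measure, and $s\ge2n$ is an integer. We write
$$
\tau=\tau_U,\qquad\delta=2n\mu(U)+\phi(n),\qquad p=\mu(\tau\le s),\qquad
q=p+\delta .
$$
The first lemma says that each block of length $s$ removes about a fraction $p$
of the surviving mass.

\begin{lemma}\label{blocks}
If $q\le\frac16$, then $p-\delta\le s\rho_U^\pm\le p+\delta+6q^2$.
\end{lemma}

\begin{proof}
Let $E_k=\{\tau>ks\}$ and $a_k=\mu(E_k)$. For $k\ge1$ we have
\begin{align*}
E_k\cap T^{-ks-2n}\{\tau\le s-2n\}&\subset E_k\setminus E_{k+1}
 \subset E_{k-1}\cap T^{-ks}\{\tau\le s\},\\
\{\tau\le s-2n\}\cap T^{-s}E_k&\subset (T^{-s}E_k)\setminus E_{k+1}
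 \subset\{\tau\le s\}\cap T^{-2s}E_{k-1}.
\end{align*}
Both middle sets have measure $a_k-a_{k+1}$. Since
$\{\tau\le t\}\in\sigma(\cA^{t+n})$, each of the four intersections has a gap
of at least $n$. Apply mixing to the first line in the left case and to the
second in the right case. As $\mu(\tau\le s-2n)\ge p-2n\mu(U)$, we get
\begin{equation}\label{recursion}
(p-\delta)a_k\le a_k-a_{k+1}\le qa_{k-1}.
\end{equation}
It follows that $a_k\ge(1-2q)a_{k-1}$ for all $k\ge1$. Indeed $a_1=(1-p)a_0$,
and the inequality for $k$ gives $a_k-a_{k+1}\le\frac q{1-2q}a_k\le2qa_k$,
which is the inequality for $k+1$. So~\eqref{recursion} yields
$\frac{1-3q}{1-2q}\le\frac{a_{k+1}}{a_k}\le1-(p-\delta)$, and hence
$$
p-\delta\le\log\frac{a_k}{a_{k+1}}\le\frac q{1-3q}\le q+6q^2 .
$$
Now average over $k$. Since $\mu(\tau>t)$ is monotone in $t$, the lower and
upper limits of $-\frac1k\log a_k$ are $s\rho_U^-$ and $s\rho_U^+$.
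\end{proof}

The second lemma bounds the probability of a late return within a block.

\begin{lemma}\label{late}
For $1\le L\le n$,
$$
\mu_U(2L<\tau\le s)\le\phi(L)+\sum_{i=L+1}^n\mu(U^i)+s\mu(U).
$$
\end{lemma}

\begin{proof}
For $i>n$ put $U^i=T^{-(i-n)}U$ in the left case and $U^i=U$ in the right case.
These sets lie in $\sigma(\cA^i)$, satisfy~\eqref{shorten}, and have measure
$\mu(U)$. Below, $j$ ranges over $2L<j\le s$.

In the left case let $W=\bigcup_jU^{j-L}$. By~\eqref{shorten} we have
$T^{-j}U\subset T^{-n-L}W$, so the disjoint sets $U\cap\{\tau=j\}$ all lie in
$U\cap T^{-n-L}W$.

In the right case let $W=\bigcup_jT^{-(s-j)}U^{j-L}\in\sigma(\cA^{s-L})$. The
sets $T^{-(s-j)}(U\cap\{\tau=j\})$ all lie in $W\cap T^{-s}U$. They are
disjoint, because on the $j$th one the last visit to $U$ before time $s$ occurs
at time $s-j$.

In both cases mixing with gap $L$ gives
$\mu_U(2L<\tau\le s)\le\phi(L)+\mu(W)$, and $\mu(W)\le\sum_j\mu(U^{j-L})$.
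\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Take $s=\lceil\sqrt\delta/\mu(U)\rceil$. From
$2n\mu(U)\le\delta\le\frac1{10}\sqrt\delta$ and $p\le s\mu(U)$ we get
$$
\frac{2n}s\le\sqrt\delta,\qquad
\sqrt\delta\le s\mu(U)\le1.05\sqrt\delta,\qquad
q\le1.15\sqrt\delta<\frac16 .
$$
Thus both lemmas apply. Lemma~\ref{blocks} gives $|s\rho_U^\pm-p|\le9\delta$,
so that
$$
\left|\frac{\rho_U^\pm}{\mu(U)}-\frac p{s\mu(U)}\right|\le9\sqrt\delta .
$$
Splitting $\{\tau\le s\}$ according to the last visit to $U$ in $[1,s]$ writes
it as the disjoint union of the sets $T^{-(s-j)}(U\cap\{\tau>j\})$, $0\le j<s$.
Therefore
\begin{equation}\label{lastvisit}
\frac p{s\mu(U)}=\frac1s\sum_{j=0}^{s-1}\mu_U(\tau>j).
\end{equation}
The terms are non-increasing and at most $1$, whence
$$
-\mu_U(2L<\tau\le s)\le\frac p{s\mu(U)}-\mu_U(\tau>2L)
\le\frac{2L}s\le\sqrt\delta .
$$
Lemma~\ref{late} finishes the proof.
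\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\mu(U_n^j)$ is non-increasing in $j$, Property~(4) holds for all
$j\le n$ after enlarging $C$. The case $j=n$ shows that $n\mu(U_n)\to0$.
Write $\tau_n=\tau_{U_n}$. Theorem~\ref{single} now gives
\begin{equation}\label{doublelimit}
\lim_{L\to\infty}\limsup_{n\to\infty}
\left|\frac{\rho^\pm_{U_n}}{\mu(U_n)}-\mu_{U_n}(\tau_n>2L)\right|=0 .
\end{equation}
Let $V_n=U_n\setminus T^{-m}U_n$ if $x$ has minimal period $m$, and $V_n=U_n$
if $x$ is not periodic. Then $\mu_{U_n}(V_n)\to1-\vartheta(x)$, and
\begin{equation}\label{annulus}
U_n\cap\{\tau_n>2L\}=V_n\setminus\bigcup_{j=1}^{2L}T^{-j}U_n ,
\end{equation}
provided $2L\ge m$ in the periodic case. So~\eqref{formula} follows once
\begin{equation}\label{noreturn}
\mu(V_n\cap T^{-j}U_n)=o(\mu(U_n))\quad\text{for each }j\ge1 .
\end{equation}
Assume~\eqref{sep}. It gives~\eqref{noreturn} when $T^jx\ne x$. Otherwise
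$j=um$, and $V_n\cap T^{-j}U_n$ is contained in
$(U_n\cap T^{-um}U_n)\setminus U_{n,u}$, which has measure $o(\mu(U_n))$ by
Property~(5). Thus~\eqref{sep} implies~\eqref{formula}.

In the settings (a)--(c), if $T^jx\ne x$ then $U_n\cap T^{-j}U_n$ is empty for
large $n$, so~\eqref{sep} holds. In~(a) the reason is that these sets decrease
to $\{x\}\cap T^{-j}\{x\}=\varnothing$. In~(b) choose $k$ with
$A_k(x)\ne A_k(T^jx)$. These disjoint cylinders contain $U_n$ and $T^jU_n$ as
soon as $U_n\subset A_{k+j}(x)$. In~(c) the sets $U_n$ and $T^jU_n$ eventually
lie in disjoint balls around $x$ and $T^jx$.

The remaining assertion, that~\eqref{formula} implies~\eqref{sep}, is proved in
the next section.
\end{proof}

\section{Necessity of the separation property}\label{s.necessity}

This converse is not part of the theorem of Haydn and Yang and was not used
above. We keep the notation of the last proof and assume~\eqref{formula}. For
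fixed $j$ and large $L$, \eqref{annulus} gives
$$
\mu_{U_n}(V_n\cap T^{-j}U_n)\le\mu_{U_n}(V_n)-\mu_{U_n}(\tau_n>2L).
$$
Letting $n\to\infty$ and then $L\to\infty$, we obtain~\eqref{noreturn}
from~\eqref{formula} and~\eqref{doublelimit}. If $x$ is not periodic, this
is~\eqref{sep}.

Let $x$ have minimal period $m$ and put $D_j=U_n\cap T^{-j}U_n$. We must show
that $\mu(D_j)=o(\mu(U_n))$ when $m\nmid j$. For $j>m$ we have
$D_j\subset(V_n\cap T^{-j}U_n)\cup T^{-m}D_{j-m}$, so by~\eqref{noreturn} we
may assume that $0<j<m$. Then
$$
D_j\setminus T^{-m}D_j\subset
(V_n\cap T^{-j}U_n)\cup T^{-j}\bigl(V_n\cap T^{-(m-j)}U_n\bigr).
$$
If $L$ is a fixed multiple of $m$, then invariance and~\eqref{noreturn} give
$$
\mu(D_j\setminus T^{-2L}D_j)\le\frac{2L}m\,\mu(D_j\setminus T^{-m}D_j)
=o(\mu(U_n)).
$$
The rest of $D_j$ lies in $U_n\cap T^{-2L}U_n$. By~\eqref{shorten}, for
$n\ge L$ this set is contained in $U_n\cap T^{-n-L}U_n^L$ in the left case and
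in $U_n^L\cap T^{-2L}U_n$ in the right case. Mixing with gap $L$ yields
$$
\limsup_{n\to\infty}\mu_{U_n}(D_j)\le\phi(L)+CL^{-\gamma'},
$$
and $L\to\infty$ proves~\eqref{sep}. \qed

\section{Examples}\label{s.examples}

\subsection{Cylinders}
Let $\mu$ be left or right $\phi$-mixing and suppose that no element of $\cA$
has full measure. Let $x$ be a point whose cylinders $U_n=A_n(x)$ all have
positive measure. Choose $k$ with $\lambda=\max_{A\in\cA}\mu(A)+\phi(k)<1$.
Keeping every $(k+1)$st symbol of a $j$-cylinder and applying mixing repeatedly
bounds its measure by $\lambda^{j/(k+1)}$ (compare~\cite{Ab}). Since $U_n^j$ is
a single $j$-cylinder, Property~(4) holds. For $n\ge um$ both sets in
Property~(5) equal $A_{n+um}(x)$. By Theorem~\ref{main}(b), however slowly
$\phi$ decays, the local escape rate is $1$ if $x$ is not periodic. If $x$ has
minimal period $m$, it is $1-\lim_n\mu(A_{n+m}(x))/\mu(A_n(x))$ whenever this
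limit exists.

\subsection{Holes shrinking to a null set}
Let $\mu$ be left or right $\phi$-mixing and let $U_n\in\sigma(\cA^{\kappa_n})$
have positive measure, with $\kappa_n\to\infty$ and $\kappa_n\mu(U_n)\to0$.
Suppose that $\mu(U_n^j)\le\mu(U_n)+Cj^{-\gamma'}$ for $j\le\kappa_n$, where
$\gamma'>1$. The sum in Theorem~\ref{single} is then at most
$\kappa_n\mu(U_n)+O(L^{1-\gamma'})$, so~\eqref{doublelimit} holds. Hence
$$
\lim_{n\to\infty}\frac{\rho_{U_n}^\pm}{\mu(U_n)}
=\lim_{L\to\infty}\lim_{n\to\infty}\mu_{U_n}(\tau_{U_n}>L)
$$
whenever the right side exists. This is the escape rate formula
of~\cite[Theorem~A]{DHY}, without its assumptions on the rate of mixing and on
the cluster sizes.

\subsection{The doubling map}\label{s.doubling}
Let $Ty=2y\bmod1$ on $\Omega=[0,1)$, with Lebesgue measure $\mu$ and
$\cA=\{[0,\frac12),[\frac12,1)\}$. The binary digits are independent, so $\mu$
is $\phi$-mixing for every $\phi$. For an irrational $x$ put
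$$
U_n=A_n(x)\cup[1-2^{-n},1).
$$
These sets decrease to $\{x\}$, and $\mu(U_n)\ge2^{-n}$ and
$\mu(U_n^j)\le2^{1-j}$. So all the hypotheses listed
in~\cite[Theorem~1(II)]{HY} hold. However $U_n\cap T^{-1}U_n$ contains
$[1-2^{-n-1},1)$, so $\mu_{U_n}(\tau_{U_n}=1)\ge\frac14$ and~\eqref{sep} fails.
By~\eqref{doublelimit}, $\limsup_n\rho^+_{U_n}/\mu(U_n)\le\frac34$, although
$x$ is not periodic. The second interval shrinks to the fixed sequence
$111\ldots$, which codes no point of $\Omega$ and is therefore not detected by
Property~(3).

\end{document}
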